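\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amsthm,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\fo}{\operatorname{fo}}
\newcommand{\ab}[1]{\mathbf{#1}}
\newcommand{\vb}[1]{\bm{#1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}

\title{Congruence preserving expansions of Mal'cev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite Mal'cev algebra of finite type, we give a necessary and
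sufficient condition for having infinitely many polynomially inequivalent
congruence preserving expansions, and we prove that it is decidable. No
nilpotency is assumed. The method also decides whether a finite Mal'cev
algebra, in particular a finite group, is affine complete.
\end{abstract}

\maketitle

\section{The result}

The clone $\Pol(\ab A)$ of polynomial functions of a finite algebra $\ab A$
lies in the clone $\Comp(\ab A)$ of operations that preserve its congruences.
Let $\I(\ab A)$ be the set of clones between these two. Its members correspond
to the \emph{congruence preserving expansions} of $\ab A$, up to polynomial
equivalence. If it has only one member, $\ab A$ is \emph{affine complete}.
We ask when $\I(\ab A)$ is infinite.

A pair of congruences $\delta<1$, $\varepsilon>0$ is a \emph{strong splitting
pair} $(\delta,\varepsilon)$ if $\varepsilon\le\delta$ and every congruence
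lies below $\delta$ or above $\varepsilon$. Aichinger and Horv\'ath
\cite[Theorem~1]{AH} considered algebras of finite type with few subpowers
that are products of nilpotent algebras of coprime prime power orders. They
proved that for these, $\I(\ab A)$ is infinite if and only if a strong
splitting pair exists. Beyond this class, the congruence lattice does not
determine the answer. The groups $\Z_4$ and $S_3$ both have a three-element
congruence lattice, but $\I(S_3)$ is finite, as it is for every group of
squarefree order \cite{Ma}. The rings $\Z_{p^k}$ are studied in \cite{PV}.

We treat all finite \emph{Mal'cev algebras}, that is, algebras with a term $d$
satisfying $d(x,y,y)=d(y,y,x)=x$. They include groups, rings, loops, and all
solvable algebras in congruence modular varieties. The answer uses three
notions.

For a congruence $\theta$ and a prime $p$, let $O^p(\theta)$ be the least
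congruence $\gamma\le\theta$ such that $\theta/\gamma$ is nilpotent and the
sizes of its classes are powers of $p$. For a normal subgroup, this is the
usual $O^p$.

For $k\ge0$, let $\ab P_k(\ab A)\le\ab A^{A^k}$ be the algebra of $k$-ary
polynomial functions. We identify the elements of $A$ with the constant
functions, so $\ab P_0(\ab A)=\ab A$. The congruence generated by $(a,b)$ is
denoted by $\Theta(a,b)$.

Finally, for $\delta\in\Con(\ab A)$ and $g,h\colon A^k\to A$, let
$\Sw(\delta,g,h)$ consist of $g$, $h$, and the \emph{switches}
\[
 (\vb w,y_1,\dots,y_n)\mapsto
 \begin{cases}
  h(\vb w)&\text{if }(y_i,b_i)\in\delta\text{ for all }i,\\
  g(\vb w)&\text{otherwise,}
 \end{cases}
\]
where $n\ge1$ and $\vb b\in A^n$. We write $\ab A+\Sw(\delta,g,h)$ for the
expansion of $\ab A$ by these operations. For $k=0$, they are a variant of the
operations used in \cite{AH}.

\begin{thm}\label{thm:main}
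For a finite Mal'cev algebra $\ab A$ of finite type, the following are
equivalent.
\begin{enumerate}
\item\label{it:inf} $\I(\ab A)$ is infinite.
\item\label{it:crit} There are a strong splitting pair $(\delta,\varepsilon)$,
a pair $(a,b)\in A^2\setminus\delta$, a prime $p$, an integer $k\ge0$, and
congruence preserving $g,h\colon A^k\to A$ that are pointwise congruent modulo
$\varepsilon$, such that
\[
 (g,h)\notin O^p(\Theta(a,b))\quad\text{in }\
 \ab P_k\bigl(\ab A+\Sw(\delta,g,h)\bigr).
\]
\end{enumerate}
Moreover, there is an algorithm that decides whether these conditions hold.
\end{thm}

One cannot always take $k=0$, even for nilpotent algebras
(Example~\ref{exa}). Theorem~\ref{thm:main} rests on two results. The first
describes the finitely generated polynomial Mal'cev clones. Recall that
$\theta$ is \emph{supernilpotent modulo} $\gamma$ if some higher commutator
$[\theta,\dots,\theta]$ lies below $\gamma$ \cite{Bu,AM}.

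\begin{thm}\label{thm:fg}
Let $\ab A$ be a finite Mal'cev algebra of arbitrary type. Then $\Pol(\ab A)$
is finitely generated if and only if for all $k\ge0$, all $a,b\in A$ and all
primes $p$, the congruence $\Theta(a,b)$ of $\ab P_k(\ab A)$ is supernilpotent
modulo $O^p(\Theta(a,b))$.
\end{thm}

\begin{thm}\label{thm:alg}
Given a finite Mal'cev algebra $\ab A$ of finite type, one can compute an $n$
such that every clone properly containing $\Pol(\ab A)$ has an $n$-ary member
outside $\Pol(\ab A)$. It is decidable whether $\ab A$ is affine complete, and
whether $\Comp(\ab A)$ is finitely generated.
\end{thm}

Aichinger \cite{Ai} proved that such an $n$ exists. The problem of finding it
is pointed out, for a larger class of clones, in the concluding remarks of
\cite{AMM}. Affine completeness was known to be decidable for products of
nilpotent algebras of prime power order \cite{AM}; for finite groups, its
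decidability is recorded as open in \cite{AKR}. Finite generation of
$\Comp(\ab A)$ was characterized for finite $p$-groups in \cite{ALM}. No claim
is made about the efficiency of the algorithms.

Often the answer can be read off from $\ab A$ itself. A join irreducible
congruence $\theta$ has a unique lower cover $\theta_-$. We say that $\theta$
has \emph{characteristic $p$} if $\theta/\theta_-$ is abelian with classes of
$p$-power size.

\begin{cor}\label{cor:lattice}
Let $\ab A$ be a finite Mal'cev algebra of finite type.
\begin{enumerate}
\item\label{it:nec} If $\I(\ab A)$ is infinite, then there are a strong
splitting pair $(\delta,\varepsilon)$ and a congruence $\theta\not\le\delta$
such that $\varepsilon$ and $\theta$ are join irreducible of the same
characteristic $p$, and $[\theta,\varepsilon]\le\varepsilon_-$.
\item\label{it:suf} If there are a strong splitting pair
$(\delta,\varepsilon)$, a congruence $\theta\not\le\delta$ and a prime $p$
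with $\varepsilon\not\le O^p(\theta)$, then $\I(\ab A)$ is infinite.
\end{enumerate}
\end{cor}

In a product of nilpotent algebras of prime power order,
$\bigwedge_pO^p(1)=0$. Thus Corollary~\ref{cor:lattice} contains the criterion
of \cite{AH}. It also settles all finite rings, and a class of groups that
includes the supersolvable and the metanilpotent ones.

\begin{cor}\label{cor:classical}
\begin{enumerate}
\item Let $G$ be a finite solvable group of $p$-length at most $1$ for every
$p$. Then $\I(G)$ is infinite if and only if there is a strong splitting pair
$(D,E)$ of normal subgroups with $\gcd(|E|,|G:D|)>1$.
\item Let $R$ be a finite associative ring with Jacobson radical $J$. Then
$\I(R)$ is infinite if and only if there is a strong splitting pair $(D,E)$ of
ideals with $J\not\subseteq D$.
\end{enumerate}
\end{cor}

The assumption on the $p$-length is needed. The group $S_4$ satisfies the gcd
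condition, but $\I(S_4)$ is finite by Corollary~\ref{cor:lattice}\eqref{it:nec},
because its normal Klein subgroup is not central.

Section~\ref{sec:comm} collects facts on commutators. Section~\ref{sec:sw}
shows that every polynomial Mal'cev clone is generated by $d$ and switches with
a bounded number of parameters. Section~\ref{sec:comp} computes limits of
higher commutators. The results above are proved in Section~\ref{sec:proofs}.

\section{Commutators}\label{sec:comm}

From now on, all algebras are finite and have a Mal'cev term $d$. A subalgebra
of $\ab B^T$ is \emph{diagonal} if it contains the constant functions. The
diagonal subalgebras of $\ab B^2$ are exactly the congruences of $\ab B$.

Let $Z$ be a finite linearly ordered set and $H\subseteq B^Z$. A pair $(u,v)$
is a \emph{fork} of $H$ at $z$ if some $f\in H$ has the value $v$ at $z$ and
the value $u$ at all points before $z$. The next lemma is well known
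\cite{BD,Ai}.

\begin{lem}\label{lem:fork}
Let $G\subseteq H\subseteq B^Z$ contain the constants and be closed under $d$.
If $G$ and $H$ have the same forks at each point, then $G=H$.
\end{lem}
\begin{proof}
Let $f\in H$, and suppose that $f'\in G$ agrees with $f$ before $z$. Put
$u=f'(z)$. The function $d(u,f',f)$ shows that $(u,f(z))$ is a fork at $z$. If
$c\in G$ realizes this fork, then $d(f',u,c)$ agrees with $f$ up to and
including $z$.
\end{proof}

Given $u\in B$ and maps $r_1,\dots,r_m\colon Z\to Z$, we put
$\partial_if=d(f,f\circ r_i,u)$ for $f\in B^Z$, and
$\partial=\partial_m\cdots\partial_1$.

\begin{lem}\label{lem:diff}
\begin{enumerate}
\item If $Y\subseteq Z$ is fixed pointwise by some $r_i$ and mapped into itself
by all $r_j$, then $\partial f$ has the value $u$ on $Y$.
\item Let $\gamma\in\Con(B,d)$ and $z\in Z$. If $f(r(z))\equiv_\gamma u$ for
all nonempty compositions $r$ of the $r_i$, then
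$\partial f(z)\equiv_\gamma f(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $\partial_i$ produces the value $u$ on $Y$, and each later
$\partial_j$ keeps it. In (2), each $\partial_i$ preserves both the hypothesis
and the $\gamma$-class of the value at $z$.
\end{proof}

A \emph{box} is a finite sequence $X=((a_1,b_1),\dots,(a_n,b_n))$ of pairs from
$B$. A vertex $e\in\{0,1\}^n$ stands for the tuple with $i$-th entry $a_i$ if
$e_i=0$, and $b_i$ otherwise. Let $\ab B[X]\le\ab B^{\{0,1\}^n}$ consist of the
restrictions of the $n$-ary polynomials to these tuples. Let
$\langle u,v\rangle$ be the function with value $v$ at $(1,\dots,1)$ and $u$ at
all other vertices. We put
\[
 [X]=\{(u,v)\mid\langle u,v\rangle\in B[X]\}.
\]
For $n=0$, this is the full congruence. For $n\ge1$, it is the higher
commutator $[\Theta(a_1,b_1),\dots,\Theta(a_n,b_n)]$
\cite[Section~6]{AM}, \cite{Op}. It does not depend on the order of the pairs,
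it can only decrease when pairs are added, and surjective homomorphisms map it
onto the corresponding commutator of the image. We need three more facts.

\begin{itemize}
\item[(B1)] If $(u,v)\in[X]$, then some polynomial $c$ satisfies $c(\vb b)=v$,
and $c(\vb x)=u$ whenever $x_i=a_i$ for some $i$.
\item[(B2)] For a concatenation $XY$, we have $(u,v)\in[XY]$ if and only if
$(u,\langle u,v\rangle)$ belongs to the congruence $[Y]$ of $\ab B[X]$.
\item[(B3)] Let $\ab B'$ be a reduct of $\ab B$ that retains $d$. If $[Y]$ is
the same in $\ab B'$ and in $\ab B$ for all subsequences $Y$ of $X$, then
$B'[X]=B[X]$.
\end{itemize}

For (B1), apply Lemma~\ref{lem:diff} to the substitutions $x_i:=a_i$. Fact (B2)
holds because $\ab B[X][Y]=\ab B[XY]$. For (B3), order the vertices by their
number of ones. A fork of $B[X]$ at $e$ lies in $[Y]$, where $Y$ consists of
the pairs with $e_i=1$. It is therefore realized in $B'[X]$ by a polynomial in
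the variables of $Y$, and Lemma~\ref{lem:fork} applies.

For $S\subseteq B^2$, the \emph{stable commutator} $\Omega(S)$ is the
intersection of the congruences $[X]$ over all boxes $X$ with entries in $S$.
By finiteness it equals one of them. Thus $\Theta(a,b)$ is supernilpotent
modulo $\gamma$ if and only if $\Omega(a,b)\le\gamma$.

We next describe $O^p$, using standard facts on the binary commutator
\cite{FM}. Let $M(\theta,\alpha)\le\ab B^4$ be generated by the tuples
$(x,x,y,y)$ with $(x,y)\in\theta$ and $(x,y,x,y)$ with $(x,y)\in\alpha$. Then
$[\theta,\alpha]$ consists of the pairs $(u,v)$ with
$(u,u,u,v)\in M(\theta,\alpha)$. Together with $\vb x$, the algebra
$M(\theta,\alpha)$ contains $(x_1,x_2,x_3,d(x_3,x_1,x_2))$. Hence
\begin{equation}\label{eq:comm}
 [\theta,\alpha]=\{(d(x_3,x_1,x_2),x_4)\mid\vb x\in M(\theta,\alpha)\}.
\end{equation}
Put $t_0(x,y)=x$ and $t_{j+1}(x,y)=d(t_j(x,y),x,y)$. For $\alpha\le\theta$, let
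$L(\alpha)=L_{\theta,p}(\alpha)$ be the congruence generated by
$[\theta,\alpha]$ and all $(x,t_p(x,y))$ with $(x,y)\in\alpha$.

\begin{lem}\label{lem:Op}
The map $L$ preserves joins, and $O^p(\theta)=\bigcap_iL^i(\theta)$. Both $L$
and $O^p$ commute with surjective homomorphisms and are determined by $d$ and
the binary polynomials. They can only decrease if $\theta$ decreases, or if we
pass to a subalgebra of a reduct that retains $d$.
\end{lem}
\begin{proof}
Each class of an abelian congruence is an abelian group, in which
$t_j(x,y)=x+j(y-x)$. So $L(\alpha)$ is the least congruence modulo which
$\theta$ centralizes $\alpha$ and the $\alpha$-classes are elementary abelian
$p$-groups. Since congruences permute and the commutator distributes over
joins, $L$ preserves joins.

If $\theta$ centralizes $\alpha\le\theta$, then all $\alpha$-classes inside one
$\theta$-class have the same size. Hence $\theta/L^i(\theta)$ is nilpotent with
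classes of $p$-power size. Conversely, suppose that $\theta/\gamma$ has these
properties, and refine its lower central series to a maximal chain. Each factor
is centralized by $\theta$, and its classes are elementary abelian $q$-groups
for one prime $q$. Comparing sizes gives $q=p$. So $L$ moves each member of the
chain at least one step down, and $L^i(\theta)\le\gamma$ for large $i$. The
remaining claims follow from the same properties of the commutator.
\end{proof}

We use the following theorem of Mayr and Szendrei \cite[Theorem~4.2]{MS}, which
holds more generally in varieties omitting type~$\mathbf 1$.

\begin{thm}\label{thm:MS}
A congruence $\theta\ne0$ of a finite Mal'cev algebra of finite type is
supernilpotent if and only if it is nilpotent and there are congruences
$\beta_1,\dots,\beta_l\le\theta$ and primes $p_1,\dots,p_l$ such that
$\bigwedge_i\beta_i=0$,
$(\beta_1\wedge\dots\wedge\beta_{i-1})\circ\beta_i=\theta$ for $i>1$, and each
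class of $\theta/\beta_i$ has size a power of $p_i$.
\end{thm}

Applying this modulo $O^p(\Theta(a,b))$ with $l=1$, and modulo $\Omega(a,b)$,
we obtain
\begin{equation}\label{eq:MS}
 \Omega(a,b)=\bigwedge_pO^p(\Theta(a,b))
 \quad\text{if $\Pol(\ab B)$ is finitely generated.}
\end{equation}

For a congruence $\beta$ of a diagonal subalgebra of $\ab B^T$ and $t\in T$, we
write $\beta(t)\in\Con(\ab B)$ for its image under evaluation at $t$.

\begin{lem}\label{lem:sub}
Let $\ab Q\le\ab B^T$ be diagonal, with $T$ finite, and let
$\theta\in\Con(\ab Q)$.
\begin{enumerate}
\item $O^p(\theta)=L^{|B|}(\theta)$.
\item If $\beta\le\theta$ and $\beta\not\le O^p(\theta)$, then there are
$t\in T$ and a join irreducible $\varepsilon\le\beta(t)$ with
$L_{\theta(t),p}(\varepsilon)\le\varepsilon_-$. In particular,
$O^p(\theta)=\theta$ for $p>|B|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\gamma=O^p(\theta)$. If $\gamma\le\kappa\prec\beta\le\theta$, then
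$L(\beta)\le\kappa$. Indeed, otherwise $\beta=L(\beta)\vee\kappa$, so
$\beta=L^i(\beta)\vee\kappa$ for all $i$, and hence $\beta=\kappa$.

Take a maximal chain $0=\mu_0\prec\dots\prec\mu_r=1$ in $\Con(\ab B)$; then
$r\le|B|$. Put $\nu_j=\theta\cap\mu_j^T$. By modularity, each condition
``congruent modulo $\mu_{j-1}$ at $t$'' cuts $\nu_j$ down by at most one cover.
So $\nu_{j-1}$ is a meet of coatoms of the interval from $\nu_{j-1}$ to
$\nu_j$, and this modular interval is complemented. The interval from
$\nu_{j-1}\vee\gamma$ to $\nu_j\vee\gamma$ is isomorphic to one of its
subintervals, so its bottom is also a meet of coatoms. By the first paragraph,
$L(\nu_j\vee\gamma)\le\nu_{j-1}\vee\gamma$. Hence $L^r(\theta)\le\gamma$.

(2) We have $L(\beta)\ne\beta$. As $L$ preserves joins, some join irreducible
$\alpha\le\beta$ satisfies $L(\alpha)\le\alpha_-$. Choose $t$ with
$\alpha(t)\ne0$. The kernel of evaluation at $t$ meets $\alpha$ inside
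$\alpha_-$, so modularity gives $\alpha_-(t)<\alpha(t)$. Thus
$L_{\theta(t),p}$ does not fix $\alpha(t)$, and so it moves some join
irreducible $\varepsilon\le\alpha(t)$. Then $\varepsilon/\varepsilon_-$ has a
class with at least $p$ elements, so $p\le|B|$.
\end{proof}

\section{Switches}\label{sec:sw}

In this section, $C$ is a clone on $A$ that contains $d$ and all constants, and
$C^{[n]}$ is its $n$-ary part. We write $\ab P_k(C)$ for $\ab P_k((A,C))$. For
$\delta\in\Con(A,C)$, put
\[
 \sigma_k(\delta)=\{(g,h)\in(C^{[k]})^2\mid\Sw(\delta,g,h)\subseteq C\}.
\]
This is a reflexive compatible relation, hence a congruence of $\ab P_k(C)$.

For $Y\subseteq A^n$, let $s_Y(\vb w,\vb y)$ be $h(\vb w)$ if $\vb y\in Y$, and
$g(\vb w)$ otherwise. If $Y$ and $Y'$ are disjoint, then
$s_{Y\cup Y'}=d(s_Y,g,s_{Y'})$. Hence
\begin{equation}\label{eq:union}
 \text{$d$ and $\Sw(\delta,g,h)$ generate $s_Y$ for every union $Y$ of
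 $\delta^n$-classes.}
\end{equation}
In particular, $\delta'\le\delta$ implies
$\sigma_k(\delta')\le\sigma_k(\delta)$.

Fix $k$ and nonempty tuples $\vb b_i\in A^{s_i}$, $1\le i\le l$. We regard
$\Gamma_i=A^{s_i}\setminus\{\vb b_i\}$ as an alphabet, and $\vb b_i$ as a
blank. Let $W_i$ be the finite monoid of words over $\Gamma_i$ without repeated
letters: to multiply, concatenate and keep only the first occurrence of each
letter. Its identity is the empty word $\emptyset$. The \emph{support} of a
word is its set of letters. For $\vb y\in(A^{s_i})^n$, let $\fo(\vb y)\in W_i$
list the non-blank entries of $\vb y$ in the order of their first occurrence.

Put $W=W_1\times\dots\times W_l$. We view a function
$\Phi\colon A^k\times W\to A$ also as a function $W\to A^{A^k}$. Its
\emph{realizations} are the operations
\[
 \Phi_n(\vb w,\vb y_1,\dots,\vb y_l)
 =\Phi(\vb w,\fo(\vb y_1),\dots,\fo(\vb y_l)),
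 \qquad\vb y_i\in(A^{s_i})^n.
\]
Let $\F$ be the set of those $\Phi$ whose realizations all lie in $C$. It is a
diagonal subalgebra of $\ab P_k(C)^W$. Since $C$ contains the constants, $\F$
is closed under multiplying an argument from $W_i$ by fixed words on the left
and on the right, and under replacing it by a fixed word.

\begin{lem}\label{lem:ramsey}
Let $\Phi^0$ be a partial function from $A^k\times W$ to $A$. Suppose that for
all $N_1,\dots,N_l$, some $f\in C$ satisfies
$f(\vb w,\vb y_1,\dots,\vb y_l)=\Phi^0(\vb w,\fo(\vb y_1),\dots,\fo(\vb y_l))$
for all $\vb w$ and $\vb y_i\in(A^{s_i})^{N_i}$ for which the right side is
defined. Then $\Phi^0$ extends to a member of $\F$.
\end{lem}
\begin{proof}
An \emph{$n$-parameter word} of length $N$ is a map
$\phi\colon\{1,\dots,N\}\to\{0,\dots,n\}$ that takes all values $1,\dots,n$,
with their first occurrences in this order. We put $\phi(0)=0$. The
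Graham--Rothschild theorem \cite{GR} says the following. Given $j\le n$ and a
number of colours, if $N$ is large, then for every colouring of the
$j$-parameter words of length $N$ there is an $n$-parameter word $\phi$ such
that all $\psi\circ\phi$, with $\psi$ a $j$-parameter word of length $n$, have
the same colour.

For $\vb y\in(A^{s_i})^n$, put $\vb y^\phi=(y_{\phi(1)},\dots,y_{\phi(N)})$,
where $y_0=\vb b_i$. Then $\fo(\vb y^\phi)=\fo(\vb y)$. A tuple $\vb z$ with
$j$ distinct non-blank entries is determined by $\fo(\vb z)$ and a
$j$-parameter word. Given a map $\chi$ from $(A^{s_i})^N$ to a fixed finite
set, colour each $j$-parameter word by the table of values of $\chi$ on the
tuples belonging to it. Applying the theorem successively for
$j=1,\dots,|\Gamma_i|$, we find, for $n\ge|\Gamma_i|$ and large $N$, a $\phi$
such that $\chi(\vb y^\phi)$ depends only on $\fo(\vb y)$.

Choose $N_l,\dots,N_1$, in this order, sufficiently large. Apply the last
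statement to $f$ for $i=1,\dots,l$, taking as the value of $\chi$ the induced
function of all other arguments. For each large $n$, this gives an extension
$\Phi$ of $\Phi^0$ with $\Phi_n\in C$. One $\Phi$ occurs for infinitely many
$n$, and substituting blanks shows that it lies in $\F$.
\end{proof}

Let $U=(U_1,\dots,U_l)$ with $U_i\subseteq\Gamma_i$. The \emph{step function}
$\st(U,g,h)$ has the value $h$ at $(x_1,\dots,x_l)\in W$ if each $x_i$ has its
support in $U_i$, and the value $g$ otherwise. Put
$U_i^+=U_i\cup\{\vb b_i\}$. Let $\delta_U$ consist of the pairs $(x,y)$ such
that
\[
 \pi(x)\in U_i^+\ \Longrightarrow\ \pi(y)\in U_i^+
 \qquad\text{for all $i$ and all }\pi\in(C^{[1]})^{s_i}.
\]

\begin{lem}\label{lem:step}
The relation $\delta_U$ is a congruence of $(A,C)$, and each $U_i^+$ is a union
of $\delta_U^{s_i}$-classes. For $g,h\in C^{[k]}$, we have $\st(U,g,h)\in\F$ if
and only if $(g,h)\in\sigma_k(\delta_U)$. All realizations of $\st(U,g,h)$ are
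generated by $d$ and $\Sw(\delta_U,g,h)$.
\end{lem}
\begin{proof}
The relation $\delta_U$ is reflexive, transitive and invariant under $C^{[1]}$.
Hence it is compatible, and so a congruence. Changing one coordinate at a time
gives the claim on $U_i^+$. Now \eqref{eq:union} yields the last claim and the
``if''-direction.

For the converse, let $\vb c\in A^n$. We have $\vb y\equiv_{\delta_U}\vb c$ if
and only if $\pi(y_j)\in U_i^+$ for all $(i,j,\pi)$ with $\pi(c_j)\in U_i^+$.
Substituting these tuples $\pi(y_j)$ into a realization of $\st(U,g,h)$, and
padding with blanks, produces the switch belonging to $\vb c$.
\end{proof}

The next lemma is a nonlinear analogue of the decomposition of the algebra of a
left regular band by idempotents \cite{Br}. It concerns a single monoid $W_i$.

\begin{lem}\label{lem:pure}
Let $(D,d)$ be a finite Mal'cev algebra, and let $\M\le(D,d)^{W_i}$ be diagonal
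and closed under multiplying the argument by fixed words on either side. For
$U\subseteq\Gamma_i$, let $\omega_U$ be the congruence
$\{(u,v)\mid\st(U,u,v)\in\M\}$. Let $\Gamma^-\subseteq\Gamma_i$, and suppose
that $\Phi\in\M$ has the value $u$ on all words containing a letter of
$\Gamma^-$. Then
\[
 (u,\Phi(\emptyset))\in\gamma:=\bigvee\{\omega_U\mid U\cap\Gamma^-=\emptyset\}.
\]
\end{lem}
\begin{proof}
We show $\Phi(x)\equiv_\gamma u$ for all $x\in W_i$, by downward induction on
the length of $x$. We may assume that the support $U$ of $x$ is disjoint from
$\Gamma^-$. Form $\partial$ with the maps $z\mapsto zy$ for
$y\in\Gamma_i\setminus U$, and apply it to the function $z\mapsto\Phi(xz)$.
Call the result $\Psi$; it lies in $\M$.

By Lemma~\ref{lem:diff}(1), $\Psi$ has the value $u$ on every word with a
letter outside $U$. It is constant on the remaining words $z$, because $xz=x$
for them. Thus $(u,\Psi(\emptyset))\in\omega_U\le\gamma$. By
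Lemma~\ref{lem:diff}(2) and the induction hypothesis,
$\Psi(\emptyset)\equiv_\gamma\Phi(x)$.
\end{proof}

\begin{prop}\label{prop:omega}
Let $S$ be a set of pairs of distinct elements of $A$. In $\ab P_k(C)$,
\[
 \Omega(S)=\bigvee\{\sigma_k(\delta)\mid\delta\in\Con(A,C),\
 \delta\cap S=\emptyset\}.
\]
In particular, $\sigma_k(\delta)=\Omega(A^2\setminus\delta)$.
\end{prop}
\begin{proof}
If $\delta\cap S=\emptyset$ and $(g,h)\in\sigma_k(\delta)$, then on each box
with entries in $S$ a suitable switch restricts to $\langle g,h\rangle$. This
proves ``$\ge$''.

For ``$\le$'', we may assume $S=\{(a_1,b_1),\dots,(a_s,b_s)\}\ne\emptyset$.
Take $l=1$ and $\vb b_1=(b_1,\dots,b_s)$, and let $\Gamma^-$ consist of the
$\vb y\in A^s$ with $y_j=a_j$ for some $j$. Let $(g,h)\in\Omega(S)$. By (B1)
and Lemma~\ref{lem:ramsey}, some $\Phi\in\F$ has the value $h$ at $\emptyset$,
and $g$ on all words containing a letter of $\Gamma^-$. By
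Lemmas~\ref{lem:pure} and~\ref{lem:step}, $(g,h)$ lies in the join of the
$\sigma_k(\delta_U)$ with $U\cap\Gamma^-=\emptyset$. For such a $U$, replacing
$b_j$ by $a_j$ moves $\vb b_1$ out of $U^+$, so $(a_j,b_j)\notin\delta_U$.

The last claim follows because $\sigma_k$ is monotone.
\end{proof}

Following \cite{Ai,AMM}, we now encode $C$ by sets of words. Order $A$ linearly
and each $A^n$ lexicographically. Let $K_{u,v}(C)$ be the set of words $\vb a$
over $A$ such that $(u,v)$ is a fork of $C^{[n]}$ at $\vb a$, where $n$ is the
length of $\vb a$. Substituting constants shows that $K_{u,v}(C)$ is closed
under taking subwords, that is, under deleting letters. By
Lemma~\ref{lem:fork}, two comparable clones containing $d$ and the constants
are equal if they have the same sets $K_{u,v}$.

A \emph{pattern} is a finite sequence of factors, each of which is a letter
$c\in A$ or a starred nonempty word $\vb b^*$. Its \emph{instances} arise by
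replacing each $\vb b^*$ by a power of $\vb b$. We use two facts on a language
that is closed under subwords. Only finitely many words are minimal outside it
\cite{Hi}. Moreover, it consists of the subwords of the instances of finitely
many patterns \cite{ACBJ}.

\begin{prop}\label{prop:pattern}
Consider a pattern with $k$ unstarred letters. Let $C'$ be the clone generated
by $d$ and all $\Sw(\delta,g,h)$ with $(g,h)\in\sigma_k(\delta)$. If all
instances of the pattern lie in $K_{u,v}(C)$, then they lie in $K_{u,v}(C')$.
Whether they do can be decided from $d$, $C^{[1]}$, $C^{[k]}$ and the
congruences $\sigma_k(\delta)$.
\end{prop}
\begin{proof}
Let $\vb b_1^*,\dots,\vb b_l^*$ be the starred factors, and let $\Gamma_i^-$ be
the set of tuples that are lexicographically smaller than $\vb b_i$. The
coordinates of $Z=A^k\times W$ correspond to the factors, and we arrange them
in the order of the pattern. Let $o\in Z$ have the entry $c$ for each unstarred
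factor $c$, and $\emptyset$ for each starred factor. Call $z\ne o$
\emph{negative at} a factor if $z$ first differs from $o$ there, and its entry
is a letter smaller than $c$, or a word beginning with a letter of
$\Gamma_i^-$, respectively. A \emph{witness} is a function $Z\to A$ with the
value $v$ at $o$ and $u$ at all negative points.

A tuple precedes a given instance lexicographically exactly when applying $\fo$
to its starred parts gives a negative point. By Lemma~\ref{lem:ramsey}, all
instances therefore lie in $K_{u,v}(C)$ if and only if $\F$ contains a witness.

\emph{Step 1: if $\F$ contains a witness, then it contains one that depends on
the words only through their supports.} Suppose that a witness $\Phi\in\F$
already has this property for $W_1,\dots,W_{i-1}$. Let $\M$ consist of the
members of $\F$ that have this property for $W_1,\dots,W_{i-1}$ and have the
value $u$ at all points that are negative at a factor before $\vb b_i^*$. Then
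$\M$ contains $\Phi$ and the constant $u$. It is closed under $d$, under
multiplying the argument from $W_i$ by fixed words, and under fixing that
argument.

Form $\partial$ with the maps that multiply the argument from $W_i$ on the
right by a letter of $\Gamma_i^-$. By Lemma~\ref{lem:diff}, $\partial\Phi$ has
the value $u$ whenever that argument contains a letter of $\Gamma_i^-$. It
agrees with $\Phi$ at all points that agree with $o$ up to and including
$\vb b_i^*$. So $\partial\Phi\in\M$ is again a witness, and we rename it
$\Phi$.

View the members of $\M$ as functions on $W_i$ whose values are functions of
the other coordinates. Let $D$ be the set of all values that occur. By the
closure properties above, $\M$ satisfies the hypotheses of
Lemma~\ref{lem:pure}. Consider the pairs $(u',v')\in D^2$ for which some
$\Psi\in\M$ depends only on the support, has the value $v'$ at $\emptyset$, and
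has the value $u'$ on all words containing a letter of $\Gamma_i^-$. These
pairs form a congruence of $(D,d)$ that contains $\omega_U$ whenever
$U\cap\Gamma_i^-=\emptyset$. By Lemma~\ref{lem:pure}, it contains
$(u,\Phi(\emptyset))$. The corresponding $\Psi$ is a witness with the required
property for $W_1,\dots,W_i$.

\emph{Step 2: the set $\F_0$ of members of $\F$ that depend only on supports is
generated under $d$ by the step functions in $\F$.} View $\F_0$ as a set of
functions of the tuples $U$ of supports, ordered by decreasing total size. The
constant functions are step functions. Suppose that $\Psi\in\F_0$ realizes a
fork $(g,h)$ at $U$. Multiplying its arguments by words with supports
$U_1,\dots,U_l$ turns $\Psi$ into $\st(U,g,h)$, which realizes the same fork.
Now apply Lemma~\ref{lem:fork}.

By Step~2 and Lemma~\ref{lem:step}, the realizations of the witness from Step~1
lie in $C'$. This proves the first claim. The same two facts let us compute the
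finite set $\F_0$ from the given data, and we can test whether it contains a
witness.
\end{proof}

\begin{cor}\label{cor:structure}
There is a $k$ such that $C$ is generated by $d$ and the sets $\Sw(\delta,g,h)$
with $\delta\in\Con(A,C)$ and $(g,h)\in\sigma_k(\delta)$.
\end{cor}
\begin{proof}
Describe each $K_{u,v}(C)$ by finitely many patterns, and let $k$ bound their
numbers of unstarred letters. Parameters may be inessential, so the clone in
the statement contains the clone $C'$ of Proposition~\ref{prop:pattern} for
each of these patterns. Hence it has the same sets $K_{u,v}$ as $C$.
\end{proof}

\section{Computing stable commutators}\label{sec:comp}

\begin{prop}\label{prop:compute}
Given a finite Mal'cev algebra $\ab B$ of finite type and $S\subseteq B^2$, one
can compute $\Omega(S)$.
\end{prop}
\begin{proof}
We may assume that $r:=|B|\ge2$ and that $d$ and the constants are fundamental
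operations. We use recursion on $|S|$, simultaneously for all algebras. We have
$\Omega(\emptyset)=1$. We reduce $\Omega(S\cup\{(a,b)\})$ to stable commutators
of $|S|$ pairs in other algebras.

For a box $X$ with entries in $S$, put $\ab Q=\ab B[X]$ and
$\theta=\Theta(a,b)\in\Con(\ab Q)$. By (B2), \eqref{eq:MS} and
Lemma~\ref{lem:sub}, a pair $(u,v)$ lies in $\Omega(S\cup\{(a,b)\})$ if and
only if
\begin{equation}\label{eq:test}
 (u,\langle u,v\rangle)\in L_{\theta,p}^{\,r}(\theta)
\end{equation}
holds for all such $X$ and all primes $p\le r$.

Fix $p$, and put $R_i=L^i(\theta)$ and $M_i=M(\theta,R_i)$. By \eqref{eq:comm},
the list $R_0,M_0,R_1,\dots,M_{r-1},R_r$ consists of the least diagonal
subalgebras of $\ab Q^2$ and $\ab Q^4$ that obey the following rules:
\begin{align*}
 &(a,b)\in R_0,\\
 &(x,y)\in R_0\ \Rightarrow\ (x,x,y,y)\in M_i,\\
 &(x,y)\in R_i\ \Rightarrow\ (x,y,x,y)\in M_i,\\
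 &(x,y)\in R_i\ \Rightarrow\ (x,t_p(x,y))\in R_{i+1},\\
 &\vb x\in M_i\ \Rightarrow\ (d(x_3,x_1,x_2),x_4)\in R_{i+1}.
\end{align*}
These rules do not depend on $X$, so we can build them into an algebra. Take
the set $B^2\times B^4\times\dots\times B^2$, with one block for each relation
in the list, and let the operations of $\ab B$ act coordinatewise. For each
rule, add the unary operation that overwrites the block of its conclusion as
the rule prescribes and leaves the other blocks unchanged. For $x\in B$, let
$\tilde x=(x,\dots,x)$, and let $\ab B_p$ be the subalgebra generated by all
$\tilde x$. This is a computable algebra of finite type with Mal'cev term $d$.
Let $\tilde X$ and $\tilde S$ be the images of $X$ and $S$ in it.

The algebra $\ab B_p[\tilde X]$ is generated by the diagonal copy of $Q$. It is
contained in $R_0\times M_0\times\dots\times R_r$, because this product is
closed under all operations. By induction along the list, it projects onto each
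factor. So \eqref{eq:test} holds if and only if some $f\in B_p[\tilde X]$ has
last block $\langle(u,u),(u,v)\rangle$.

Given such an $f$, form $\partial f$ with the element $\tilde u$ and the maps
that set one coordinate of a vertex to $0$. By Lemma~\ref{lem:diff},
$\partial f=\langle\tilde u,z\rangle$ for some $z$ with last block $(u,v)$.
Thus \eqref{eq:test} is equivalent to the existence of such a $z$ with
$(\tilde u,z)\in[\tilde X]$. Now $\Omega(\tilde S)$ is the least of the
congruences $[\tilde X]$. Hence \eqref{eq:test} holds for all $X$ if and only
if $(\tilde u,z)\in\Omega(\tilde S)$ for some $z\in B_p$ with last block
$(u,v)$. This can be tested by recursion.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
The condition says that $\Omega(a,b)\le O^p(\Theta(a,b))$ in every
$\ab P_k(\ab A)$. It is necessary by \eqref{eq:MS}. Assume that it holds. Put
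$C=\Pol(\ab A)$, and for $m\ge3$ let $C_m$ be generated by $C^{[m]}$. We prove
the following by induction on $|S|$.

\emph{For all $S\subseteq A^2$ and $k\ge0$, there is $m\ge\max(k,3)$ such that
$\ab P_k(C_m)[X]$ and $\ab P_k(C)[X]$ have the same universe for all boxes $X$
with entries in $S$.}

In other words, $C_m$ and $C$ have the same restrictions to the sets
$A^k\times\prod_i\{a_i,b_i\}$ with $(a_i,b_i)\in S$. This is clear for
$S=\emptyset$. Assume it for $S$ and all $k$, and consider $S\cup\{\pi\}$ with
$\pi=(a,b)$. Below, $X$ ranges over the boxes with entries in $S$.

In $\ab P=\ab P_k(C)$, the congruence $[X\pi^j]$ is an antitone function of the
multiplicities of the pairs. For each element of $P^2$, the vectors of
multiplicities for which it is missing form an upward closed set. By Dickson's
lemma, this set has finitely many minimal members. Hence there is $e\ge2$ such
that $[X\pi^j]=[X\pi^e]$ for all $X$ and all $j\ge e$.

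Take $m$ from the induction hypothesis for $S$ and $k+e$, and put
$\ab P'=\ab P_k(C_m)$. By (B3), it suffices to show that each $[X\pi^j]$ is the
same in $\ab P'$ and $\ab P$. For $j\le e$, this follows from the choice of $m$.

Let $j>e$, and put $\ab Q=\ab P[X]$ and $\ab Q'=\ab P'[X]$. A binary polynomial
of $\ab Q$ is induced pointwise by an operation $f(x_1,x_2,\vb w,\vb y)$ in
$C$, where $\vb w\in A^k$ and $\vb y$ is a vertex of $X$. By the choice of $m$,
the algebras $\ab Q$ and $\ab Q'$ therefore have the same universe and the same
binary polynomials. So $\theta=\Theta(a,b)$ and all $O^p(\theta)$ are the same
in both. The algebra $\ab Q$ is a homomorphic image of some $\ab P_{k+n}(C)$.
Our assumption for $C$, and \eqref{eq:MS} for $\ab Q'$, give
\[
 \Omega_{\ab Q}(\pi)\le\bigwedge_pO^p(\theta)=\Omega_{\ab Q'}(\pi).
\]
By (B2), it follows that
\[
 [X\pi^j]_{\ab P}=\bigcap_i[X\pi^i]_{\ab P}
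 \subseteq\bigcap_i[X\pi^i]_{\ab P'}\subseteq[X\pi^j]_{\ab P'}.
\]
The reverse inclusion is trivial, and the induction is complete.

Now take $k$ from Corollary~\ref{cor:structure}, and take $m$ for this $k$ and
$S=A^2$. The algebras $(A,C_m)$ and $(A,C)$ have the same congruences. By
Proposition~\ref{prop:omega}, they have the same $\sigma_k(\delta)$. Thus $C_m$
contains a generating set of $C$, and $C=C_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put $C=\Pol(\ab A)$. Each $C^{[n]}$ is computable, so membership in
$K_{u,v}(C)$ is decidable. By Propositions~\ref{prop:omega}
and~\ref{prop:compute}, each $\sigma_k(\delta)$ is computable. By
Proposition~\ref{prop:pattern}, we can decide whether all instances of a given
pattern lie in $K_{u,v}(C)$.

We continue with an argument in the style of \cite{VJ}. Enumerate the finite
sets of patterns that pass this test. For each, let $K\subseteq K_{u,v}(C)$ be
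the regular language of subwords of their instances. The words minimal outside
$K$ form a finite regular language, which we can compute. We have
$K=K_{u,v}(C)$ if and only if none of them lies in $K_{u,v}(C)$, and this
eventually happens. So we can compute an $n\ge1$ that bounds the lengths of the
words minimal outside $K_{u,v}(C)$, for all $u,v$.

Let $D\supseteq C$ be a clone with $D^{[n]}=C^{[n]}$. Then $K_{u,v}(D)$
contains none of these minimal words. Hence $K_{u,v}(D)=K_{u,v}(C)$ for all
$u,v$, and $D=C$. In particular, $\ab A$ is affine complete if and only if its
$n$-ary congruence preserving functions are polynomials, which is a finite
test.

To decide whether $D=\Comp(\ab A)$ is finitely generated, run two searches in
parallel. The first looks for $m\ge3$ such that $(A,D^{[m]})$ is affine
complete. The second looks for $k$, $p$, $\delta$ and $(a,b)\notin\delta$ with
$\sigma_k(\delta)\not\le O^p(\Theta(a,b))$ in $\ab P_k(D)$. Here
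$\sigma_k(\delta)$ consists of the pairs that are pointwise congruent modulo
every $\alpha\not\le\delta$, and $O^p$ can be computed from $D^{[k+2]}$ and
$d$. By Theorem~\ref{thm:fg} and Proposition~\ref{prop:omega}, exactly one
search succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Mal'cev algebras have few subpowers. So by the first part of
\cite[Theorem~1]{AH}, $\I(\ab A)$ is infinite if and only if one of its members
is not finitely generated.

\eqref{it:crit}$\Rightarrow$\eqref{it:inf}:
The switches preserve each $\alpha\le\delta$, because $g$ and $h$ do. They
preserve each $\alpha\ge\varepsilon$, because they agree with $g$ modulo
$\varepsilon$. Thus $C=\Pol(\ab A+\Sw(\delta,g,h))$ belongs to $\I(\ab A)$. In
$\ab P_k(C)$, we have $(g,h)\in\sigma_k(\delta)\le\Omega(a,b)$. By
Theorem~\ref{thm:fg}, $C$ is not finitely generated.

\eqref{it:inf}$\Rightarrow$\eqref{it:crit}:
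Suppose that $C\in\I(\ab A)$ is not finitely generated. We compute in $(A,C)$
and $\ab P_k(C)$, writing $\theta$ and $\hat\theta$ for the congruences that
$(a,b)$ generates in them. By Theorem~\ref{thm:fg} and
Proposition~\ref{prop:omega}, there are $k$, $p$, $\delta$ and
$(a,b)\notin\delta$, and a pair
\[
 (g,h)\in\sigma_k(\delta)\setminus O^p(\hat\theta).
\]
This remains true if $\theta$ is replaced by a smaller principal congruence not
below $\delta$. So we may assume that $\theta$ is minimal with
$\theta\not\le\delta$. Then $\theta$ is join irreducible and
$\theta_-\le\delta$.

We have $(g,h)\in\Omega(a,b)\le[\hat\theta,\hat\theta]\le\hat\theta$. Hence
$O^p(\hat\theta)\ne\hat\theta$, that is, $(a,b)\notin O^p(\hat\theta)$. Since
$(A,C)$ is a subalgebra of $\ab P_k(C)$, we get $O^p(\theta)\ne\theta$, and so
\begin{equation}\label{eq:top}
 [\theta,\theta]\le L_{\theta,p}(\theta)\le\theta_-\le\delta.
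\end{equation}
Let $\varepsilon$ be generated by all pairs $(g(\vb w),h(\vb w))$. Then
$0<\varepsilon\le[\theta,\theta]\le\delta$. If $\alpha\not\le\delta$, apply a
switch with $n=1$ to a pair from $\alpha\setminus\delta$. As the switch
preserves $\alpha$, we obtain $\varepsilon\le\alpha$. Thus
$(\delta,\varepsilon)$ is a strong splitting pair. Finally,
$\ab P_k(\ab A+\Sw(\delta,g,h))$ is a subalgebra of a reduct of $\ab P_k(C)$.
By Lemma~\ref{lem:Op}, $(g,h)\notin O^p(\Theta(a,b))$ holds there as well.

For the algorithm, we again run two searches. The first looks for data as
in~\eqref{it:crit}. Each candidate can be checked, because it suffices to
compute the polynomials of $\ab A+\Sw(\delta,g,h)$ of a fixed arity $j$. When
$j$-ary functions are substituted into a switch, repeated pairs $(y_i,b_i)$ can
be omitted, so only the switches with $n\le|A|\cdot|A|^{|A|^j}$ are needed.

The second search builds a tree of finitely generated clones with root
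$\Pol(\ab A)$. At a node $C$, compute the number $n$ of Theorem~\ref{thm:alg}
for $C$. The children of $C$ are the clones generated by $C$ and one $n$-ary
$f\in\Comp(\ab A)\setminus C$. Every member of $\I(\ab A)$ that properly
contains $C$ contains one of these children. If $\I(\ab A)$ is finite, then the
tree is finite. If the tree is finite, then each $D\in\I(\ab A)$ occurs in it:
starting at the root, pass to children contained in $D$ for as long as
possible. So the second search terminates exactly when $\I(\ab A)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
\eqref{it:nec} We continue the proof of
\eqref{it:inf}$\Rightarrow$\eqref{it:crit} above. Apply Lemma~\ref{lem:sub}(2)
to $\ab P_k(C)$, $\hat\theta$ and $\beta=\Theta(g,h)$. It gives a join
irreducible $\varepsilon'\le\varepsilon$ with
$L_{\theta,p}(\varepsilon')\le\varepsilon'_-$. This inequality and
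\eqref{eq:top} hold in $(A,C)$, hence also in the reduct $\ab A$. So
$(\delta,\varepsilon')$ and $\theta$ are as required.

\eqref{it:suf} After shrinking $\theta$, we may assume $\theta=\Theta(a,b)$
with $(a,b)\notin\delta$. The splitting gives $\varepsilon\le\theta$ and
$O^p(\theta)\le\delta$. Choose $(g,h)\in\varepsilon\setminus O^p(\theta)$. Let
$L'$ be the map $L_{\theta,p}$ of $\ab A'=\ab A+\Sw(\delta,g,h)$, which has the
same congruences as $\ab A$. The new operations are constant modulo
$\varepsilon$. Hence for large $i$,
\[
 (L')^i(\theta)\le L^i(\theta)\vee\varepsilon\le\delta.
\]
Let $\alpha\le\delta\wedge\theta$. Every $\vb x\in M(\theta,\alpha)$ satisfies
$x_1\equiv_\delta x_2$ and $x_3\equiv_\delta x_4$. So a switch maps such tuples
to a tuple $(z,z,z',z')$ with $z,z'\in\{g,h\}$, which is a generator of
$M(\theta,\alpha)$. Therefore $M(\theta,\alpha)$ is the same in $\ab A$ and
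$\ab A'$, and $L'(\alpha)=L(\alpha)$. It follows that
$(L')^{i+j}(\theta)\le L^j(\theta)$ for all $j$. Thus
$(g,h)\notin O^p(\theta)$ in $\ab A'$, and Theorem~\ref{thm:main} applies with
$k=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
(1) If $\I(G)$ is infinite, then the prime in
Corollary~\ref{cor:lattice}\eqref{it:nec} divides $|E|$ and $|G:D|$.
Conversely, let $p$ divide both numbers. There are normal subgroups
$N_1\le N_2$ such that $N_2/N_1$ is a $p$-group, while $N_1$ and $G/N_2$ have
order prime to $p$. Then $N_2\not\le D$ and $O^p(N_2)\le N_1$, while
$E\not\le N_1$. So Corollary~\ref{cor:lattice}\eqref{it:suf} applies.

(2) If $\I(R)$ is infinite, Corollary~\ref{cor:lattice}\eqref{it:nec} gives a
strong splitting pair $(D,E)$ and a join irreducible ideal $T\not\subseteq D$
with $T^2\subseteq T_-$. All ideals of $R/J$ are idempotent, so
$T=T^2+(T\cap J)$. Hence $T\subseteq J$, and $J\not\subseteq D$. Conversely, if
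$J\not\subseteq D$, then some $p$-primary component $T$ of $J$ is not contained
in $D$. Since $T$ is nilpotent, $O^p(T)=0$, and
Corollary~\ref{cor:lattice}\eqref{it:suf} applies.
\end{proof}

The following example shows that Theorem~\ref{thm:main} needs the parameters.

\begin{exa}\label{exa}
Let $A=\Z_2\times\Z_3\times\Z_2\times\Z_5$, with unit vectors $e_1,\dots,e_4$.
For $(i,j)\in\{(2,1),(3,2),(4,1)\}$, add to this group the unary operation that
sends $x$ to $e_j$ if the $i$-th coordinate of $x$ is nonzero, and to $0$
otherwise. The resulting algebra $\ab A$ is nilpotent. Its join irreducible
congruences form the chains
\[
 \langle e_1\rangle<\langle e_1,e_2\rangle<\langle e_1,e_2,e_3\rangle,
 \qquad\langle e_1\rangle<\langle e_1,e_4\rangle,
\]
in which neighbours have different characteristics. So
$O^p(\theta)\ge\theta_-$ for every join irreducible $\theta$ and every $p$.
Hence the hypothesis of Corollary~\ref{cor:lattice}\eqref{it:suf} fails, and
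with it Theorem~\ref{thm:main}\eqref{it:crit} for $k=0$.

Let $C_n$ consist of the operations whose $i$-th coordinate is an affine
function of the $i$-th coordinates of the arguments plus a term $r_i$, as
follows. We require $r_3=r_4=0$, and $r_2$ depends only on the third
coordinates. The term $r_1$ is a function of the second and third coordinates
plus a sum of products $qq'$, where $q$ depends only on the fourth coordinates
and $q'$ is a polynomial of degree at most $n$ in the third coordinates. Each
$C_n$ is closed under composition and belongs to $\I(\ab A)$. For $f\in C_n$,
the first coordinate of $f(e_4,\vb y)-f(0,\vb y)$ has degree at most $n$ on
$\{0,e_3\}^{n+1}$, whereas $C_{n+1}$ attains degree $n+1$. Thus $\I(\ab A)$ is
infinite.
\end{exa}

\begin{thebibliography}{ACBJ04}

\bibitem[ACBJ04]{ACBJ} P.~A. Abdulla, A.~Collomb-Annichini, A.~Bouajjani and
B.~Jonsson, \emph{Using forward reachability analysis for verification of lossy
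channel systems}, Form. Methods Syst. Des. 25 (2004), 39--65.

\bibitem[Aic10]{Ai} E.~Aichinger, \emph{Constantive Mal'cev clones on finite
sets are finitely related}, Proc. Amer. Math. Soc. 138 (2010), 3501--3507.

\bibitem[AH19]{AH} E.~Aichinger and G.~Horv\'ath, \emph{Congruence preserving
expansions of nilpotent algebras}, arXiv:1903.07148.

\bibitem[AKR26]{AKR} E.~Aichinger, M.~Kapl and B.~Rossi, \emph{Polynomial
interpolation of partial functions in finite algebras with a Mal'cev term},
arXiv:2603.29589.

\bibitem[ALM15]{ALM} E.~Aichinger, M.~Lazi\'c and N.~Mudrinski, \emph{Finite
generation of congruence preserving functions}, arXiv:1503.08487.

\bibitem[AMM14]{AMM} E.~Aichinger, P.~Mayr and R.~McKenzie, \emph{On the number
of finite algebraic structures}, J. Eur. Math. Soc. 16 (2014), 1673--1686.

\bibitem[AM10]{AM} E.~Aichinger and N.~Mudrinski, \emph{Some applications of
higher commutators in Mal'cev algebras}, Algebra Universalis 63 (2010),
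367--403.

\bibitem[Bro00]{Br} K.~S. Brown, \emph{Semigroups, rings, and Markov chains},
J. Theoret. Probab. 13 (2000), 871--938.

\bibitem[Bul01]{Bu} A.~Bulatov, \emph{On the number of finite Mal'tsev
algebras}, Contributions to General Algebra 13, Heyn, Klagenfurt, 2001, 41--54.

\bibitem[BD06]{BD} A.~Bulatov and V.~Dalmau, \emph{A simple algorithm for
Mal'tsev constraints}, SIAM J. Comput. 36 (2006), 16--27.

\bibitem[FM87]{FM} R.~Freese and R.~McKenzie, \emph{Commutator theory for
congruence modular varieties}, Cambridge University Press, 1987.

\bibitem[GR71]{GR} R.~L. Graham and B.~L. Rothschild, \emph{Ramsey's theorem
for $n$-parameter sets}, Trans. Amer. Math. Soc. 159 (1971), 257--292.

\bibitem[Hig52]{Hi} G.~Higman, \emph{Ordering by divisibility in abstract
algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem[May08]{Ma} P.~Mayr, \emph{Polynomial clones on squarefree groups},
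Internat. J. Algebra Comput. 18 (2008), 759--777.

\bibitem[MS21]{MS} P.~Mayr and \'A.~Szendrei, \emph{Algebras from congruences},
Algebra Universalis 82 (2021), Paper No.~55; arXiv:1910.00689.

\bibitem[Opr16]{Op} J.~Opr\v{s}al, \emph{A relational description of higher
commutators in Mal'cev varieties}, Algebra Universalis 76 (2016), 367--383.

\bibitem[PV20]{PV} M.~Plo\v{s}\v{c}ica and I.~Varga, \emph{Clones of compatible
operations on rings $\Z_{p^k}$}, arXiv:2007.14063.

\bibitem[VJ85]{VJ} R.~Valk and M.~Jantzen, \emph{The residue of vector sets
with applications to decidability problems in Petri nets}, Acta Inform. 21
(1985), 643--674.

\end{thebibliography}

\end{document}
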